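\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fl}{fl}
\numberwithin{equation}{section}

\begin{document}

\title{On short signed decompositions of a polytope}
\author{Claude}
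\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniform measure on a not necessarily convex polytope with vertices in an
$N$-point set $S\subset\R^d$ is known to be an integer combination of at most
$\binom{N-1}{d}$ simplices with vertices in $S$. We prove that $O(N^{d-1})$
simplices always suffice, and that $O(N^{\lceil (d+5t)/2\rceil})$ suffice if no
hyperplane contains more than $d+t$ points of $S$. For $t=0$ this is the optimal
order $N^{\lceil d/2\rceil}$. If $S$ contains all geometric vertices of the
polytope, we also obtain the optimal order for $t=1$, and for every $S$ when
$d\le5$. These last results hold for arbitrary piecewise constant densities, which
are therefore determined by $O(N^{\lceil d/2\rceil})$ suitably chosen moments.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The starting point of this paper is a theorem of Gravin, Pasechnik, B.~Shapiro and
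M.~Shapiro \cite{GPSS}. While solving the inverse moment problem for polytopes with
a given vertex set $S\subset\R^d$, they showed, under a non-degeneracy assumption,
that the uniform measure on such a polytope is a linear combination of uniform
measures on simplices spanned by $S$. The assumption can be removed with the help
of \cite{BV}. Akopyan, B\'ar\'any and Robins \cite{ABR} removed it by a different
method and made the coefficients integers. So a polytope which cannot be
triangulated on its own vertices still has a signed substitute for a triangulation.

Here we ask how long this substitute has to be. If $|S|=N$, the constructions of
\cite{GPSS,ABR} use at most $\binom{N-1}{d}$ simplices. For $S$ in general position
a generic signed measure needs that many, because this is the dimension of the span
of the simplices \cite{GPSS}. Signed decompositions have also been studied
algorithmically \cite{Pa} and for particular complexes \cite{El}, but we know of no
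earlier bound of order less than $N^d$ valid for all polytopes. A triangulation, by
contrast, has $O(N^{\lceil d/2\rceil})$ simplices; see \cite{DP} for this circle of
questions. We show that signed decompositions of polytopes can be made equally
short, or nearly so, in a wide range of cases.

\begin{notation}
Throughout, $d\ge2$, the set $S\subset\R^d$ consists of $N$ points and affinely
spans $\R^d$, and the constants in $O(\cdot)$ depend only on $d$. An
\emph{$S$-simplex} is a $d$-simplex with vertices in $S$, and an \emph{$S$-flat} is
the affine hull of a subset of $S$.

We say that $S$ has \emph{degeneracy at most $t$} if no hyperplane contains more
than $d+t$ of its points. The cases $t=0$ and $t=1$ are the \emph{strongly} and
\emph{weakly non-degenerate} sets of \cite{GPSS}. The \emph{nullity} $\nu(X)$ of
$X\subset S$ is the dimension of its space of affine dependencies. It is monotone
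in $X$. If $S$ has degeneracy at most $t$ and $X$ lies in a hyperplane, then
$\nu(X)\le t$, since $X$ extends to a subset of $S$ spanning a hyperplane.

A \emph{generalized polytope} $\cP$ is a finite union of convex $d$-polytopes, and
$[\cP]$ is its indicator function. A \emph{polytopal function} is a real linear
combination of such functions. Functions which agree almost everywhere are
identified. The \emph{localization} of $f$ at $x$ is
$f_x(y)=\lim_{\varepsilon\downarrow0}f(x+\varepsilon y)$.
\end{notation}

\begin{definition}
A point $x$ is a \emph{geometric vertex} of $f$ if $f_x$ is not invariant under
translations along any line. It is an \emph{algebraic vertex} if $f_x$ is not a
linear combination of indicator functions of polyhedral cones, each invariant along
some line. Vertices of $\cP$ of either kind are those of $[\cP]$.
\end{definition}

Both terms are taken from \cite{ABR}. In \cite{GPSS} a vertex of $\cP$ is a point
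which occurs as a vertex in every dissection of $\cP$ into simplices. Every
algebraic vertex is a vertex in that sense, and every vertex in that sense is a
geometric vertex.

\begin{example}\label{ex:vert}
Cut a regular hexagon along its long diagonals and keep every second triangle. The
center is a vertex in the sense of \cite{GPSS}. It is not an algebraic vertex, as
the localization there is the sum of three half-planes minus $1$. Next, let two
tetrahedra touch at a single point, interior to an edge of each. This point is a
geometric vertex of their union, but not a vertex in the sense of \cite{GPSS}.
\end{example}

The result which we sharpen is the following.

\begin{thmA}[{\cite[Theorem $1'$]{ABR}}]
A polytopal function whose algebraic vertices lie in $S$ is a linear combination of
indicator functions of $S$-simplices. If the function takes integer values, the
coefficients can be taken to be integers.
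\end{thmA}

\subsection*{Results on generalized polytopes}
Our first theorem makes the weakest of the three assumptions on vertices. In
particular, it applies to all the polytopes considered in \cite{GPSS}.

\begin{theorem}\label{th:main}
Let $\cP$ be a generalized polytope whose algebraic vertices lie in $S$. Then
$[\cP]$ is an integer combination of
\begin{enumerate}[(i)]
\item $O(N^{d-1})$ $S$-simplices, for arbitrary $S$;
\item $O(N^{\lceil (d+5t)/2\rceil})$ $S$-simplices, if $S$ has degeneracy at most $t$.
\end{enumerate}
\end{theorem}

Thus the exponent $d$ drops to $\lceil d/2\rceil$ for strongly non-degenerate $S$,
and to at most $\lfloor d/2\rfloor+3$ for weakly non-degenerate $S$. The next
statement shows that (i) is optimal for $d\le3$, and that (ii) is optimal for $t=0$
and every $d$.

\begin{proposition}\label{pr:lower}
For every $N\ge d+2$ there are a strongly non-degenerate $S$ and a generalized
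polytope $\cP$ with geometric vertices in $S$ such that every representation of
$[\cP]$ as a real combination of simplices, with arbitrary vertices, has at least
$\binom{\lfloor (N-1)/2\rfloor}{\lceil d/2\rceil}$ terms.
\end{proposition}

\subsection*{Results on piecewise constant densities}
When $S$ contains the geometric vertices, the exponents improve and the function
may take arbitrary values.

\begin{theorem}\label{th:geom}
Let $f$ be a polytopal function whose geometric vertices lie in $S$. Then $f$ is a
linear combination of
\begin{enumerate}[(i)]
\item $O(N^{\lceil d/2\rceil+t-1})$ $S$-simplices, if $S$ has degeneracy at most $t$,
where $t\ge1$;
\item $O(N^{\max\{\lceil d/2\rceil,\,d-2\}})$ $S$-simplices, for arbitrary $S$.
\end{enumerate}
The coefficients are integers if $f$ takes integer values. In particular, the
optimal bound $O(N^{\lceil d/2\rceil})$ holds for all weakly non-degenerate $S$,
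and for all $S$ if $d\le5$.
\end{theorem}

The inversion theorem of \cite{GPSS} uses all $\binom{N-1}{d}$ moments of order at
most $N-d-1$. For a density which is constant on the regions of an unknown
partition with geometric vertices in $S$, far fewer data are needed.

\begin{corollary}\label{cor:mom}
Suppose that $S$ is weakly non-degenerate or that $d\le5$. There are
$M=O(N^{\lceil d/2\rceil})$ affine functions $l_1,\dots,l_M$ such that the moments
\[
\int_{\R^d} l_j(x)^{N-d-1}f(x)\,dx,\qquad 1\le j\le M,
\]
distinguish all polytopal functions $f$ with geometric vertices in $S$. For some
strongly non-degenerate $S$, any family of linear functionals which distinguishes
these functions has $\Omega(N^{\lceil d/2\rceil})$ members.
\end{corollary}

We expect the order $N^{\lceil d/2\rceil}$ to be correct without any assumption,
but we have not proved this; see Section~\ref{s6}.

The proofs reduce the problem to counting flags, and then find in the boundary of
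the polytope a simplicial complex which accounts for these flags. In
Theorem~\ref{th:main} the facets may cross or touch each other, as in
Example~\ref{ex:vert}, and the complex becomes embedded only after a few
coordinates are added. Its size is then controlled by the
Gr\"unbaum--Kalai--Sarkaria inequality, proved by Adiprasito \cite{Ad}; see also
\cite{APP}.

\begin{thmB}[\cite{Ad}]
If a finite simplicial complex of dimension $j\ge1$ embeds piecewise linearly in
$\R^{2j}$, then it has at most $j+2$ times as many $j$-faces as $(j-1)$-faces.
\end{thmB}

Applied to the $j$-skeleta with $j\ge D/2$, this shows that a geometric simplicial
complex on $N$ vertices in $\R^D$ has at most $C_DN^{\lceil D/2\rceil}$ faces, where
$C_D$ depends only on $D$.

\section{Flags and signed decompositions}\label{s2}

A \emph{conical function} on a real vector space $W$ is a function which is
constant on the open chambers of some central hyperplane arrangement. On $W=0$ it
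is a number. Its \emph{support} is the closure of the union of the chambers on
which it is non-zero. For $x\ne0$ we regard the localization $g_x$ as a conical
function on $W/\R x$, and we write $g_{x_1,\dots,x_j}$ for iterated localizations.
For a finite family $X$ of vectors in $W$, let $L(X)$ be the span of the functions
$[\cone B]$, where $B\subset X$ runs over the bases of $W$.

We place $\R^d$ in $\R^{d+1}$ as the hyperplane with first coordinate $1$. A
polytopal function extends to a conical one, equal to zero where the first
coordinate is negative. By Theorem~A, the functions in Theorems~\ref{th:main}
and~\ref{th:geom} belong to $L(S)$. We pass freely between the two pictures.

Let $H\subset W$ be a linear hyperplane with a chosen positive side. The
\emph{jump} $\partial_Hg$ is the conical function on $H$ equal to the limit of $g$
from the positive side minus its limit from the negative side. The jump of
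$[\cone B]$ is $\pm[\cone(B\cap H)]$ if $B\cap H$ spans $H$, and zero otherwise.
Hence $\partial_HL(X)\subset L(X\cap H)$.

Consider a complete flag $\mathcal F=(0=F_0\subset F_1\subset\dots\subset F_r=W)$.
Choose $x_i\in F_i\setminus F_{i-1}$ and let it mark the positive side of
$F_{i-1}$. The \emph{residue} of $g$ along $\mathcal F$ is the number
\[
\res_{\mathcal F}g=\partial_{F_0}\cdots\partial_{F_{r-1}}g
=\sum_{s\in\{\pm1\}^r}s_1\cdots s_r\,
g(s_1x_1+\varepsilon s_2x_2+\dots+\varepsilon^{r-1}s_rx_r),
\]
where $\varepsilon>0$ is small. Up to sign it does not depend on the $x_i$. Such
functionals are classical in the theory of arrangements, cf.\ \cite{VG,BV}. Let
$\fl(g)$ be the number of flags along which $g$ has non-zero residue.

We record some immediate properties. First, $\fl(g)=\sum_H\fl(\partial_Hg)$ if
$W\neq0$. Second, if $g$ is invariant along a line then $\fl(g)=0$: the successive
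jumps remain invariant as long as $F_i$ contains the line, and the next jump
vanishes. Third,
$\res_{\mathcal F}g=\res_{\mathcal F/F_1}g_{x_1}-\res_{\mathcal F/F_1}g_{-x_1}$, so
\begin{equation}\label{eq:rays}
\fl(g)\le\sum_x\fl(g_x),
\end{equation}
where one vector $x$ is taken on each ray. For $f\in L(S)$, a flag with non-zero
residue consists of subspaces spanned by points of $S$, so the $x_i$ can be chosen
in $S$. Iterating the third property, we get for $0\le j\le d$
\begin{equation}\label{eq:iter}
\fl(f)\le\sum_{x_1,\dots,x_j}\fl(f_{x_1,\dots,x_j}).
\end{equation}
The sum runs over the at most $(2N)^j$ linearly independent sequences in $\pm S$.

The next lemma is the pyramid construction of \cite{ABR}, with its terms counted.

\begin{lemma}\label{lm:pyr}
Every $f\in L(S)$ is a linear combination of at most $\fl(f)$ $S$-simplices, with
integer coefficients if $f$ takes integer values.
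\end{lemma}

\begin{proof}
We use induction on the dimension of the vector space, the zero space being
trivial. Fix $v\in S$. For a hyperplane $H\not\ni v$, take the side of $v$ as
positive. Given a function $\varphi$ on $H$ and $x\in H$, let
$(v*\varphi)(x+\lambda v)$ be $\varphi(x)$ for $\lambda>0$ and $0$ for $\lambda<0$.
For generic $y$, the value $f(y-\lambda v)$ vanishes when $\lambda$ is large.
Summing the jumps along this ray gives
\[
f=\sum_{H\not\ni v}v*\partial_Hf .
\]
Now apply the induction hypothesis to $\partial_Hf\in L(S\cap H)$, and note that
$v*[\cone B]=[\cone(B\cup\{v\})]$.
\end{proof}

So in both theorems it suffices to bound $\fl(f)$. We shall also need the following
fact, which is essentially contained in \cite{ABR}.

\begin{lemma}\label{lm:extreme}
Let $X$ lie in an open half-space of $W\ne0$, and let $0\ne g\in L(X)$. Then every
extreme ray of the convex hull of the support of $g$ contains a member of $X$.
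\end{lemma}

\begin{proof}
Let $x$ span such a ray. Then $g_x$ is non-zero and is supported in a pointed cone.
Any such function has a non-zero residue. Indeed, in positive dimension it is not
constant, so it has a non-zero jump, which is again supported in a pointed cone.

If the ray contained no member of $X$, each $[\cone B]_x$ would be zero or invariant
along a line of $W/\R x$. All residues of $g_x$ would then vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Let $S$ consist of the points $v_i=(i,i^2,\dots,i^d)$, $0\le i<N$. Put
$k=\lceil d/2\rceil$ and $n=\lfloor (N-1)/2\rfloor$. Choose $k$ of the pairs
$\{v_{2i-1},v_{2i}\}$, $1\le i\le n$, and add $v_0$ if $d$ is even. This gives
$\binom nk$ simplices of dimension $d$.

The monic polynomial whose roots are the $d+1$ chosen indices is positive at all
other indices. So our simplices are projections of lower facets of the cyclic
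polytope in $\R^{d+1}$, and they belong to one triangulation of $\conv S$. Their
union $\cP$ therefore has its geometric vertices in $S$.

Two of the simplices share at most $d-1$ vertices, and $S$ is strongly
non-degenerate. Hence $[\cP]$ has a non-zero jump across $(d+1)\binom nk$ different
hyperplanes. A single simplex has a non-zero jump across only $d+1$.
\end{proof}

\section{Signed decompositions for arbitrary $S$}\label{s3}

A function with values $0$ and $1$ cannot have exactly two crossing lines of
discontinuity at a point which is not an algebraic vertex. This allows us to use
Euler's formula as in Melchior's proof of the Sylvester--Gallai theorem \cite{Me}.
We have to work on the sphere, where faces with two sides need extra care.

\begin{lemma}\label{lm:sphere}
Let $g$ be a conical function on $\R^3$, and let $T=-T$ be a finite subset of the
unit sphere. Suppose that for every unit vector $p\notin T$ the function $g_p$ is a
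constant plus a combination, with non-zero coefficients, of $m(p)\neq2$ half-planes
with distinct boundary lines. Then $\fl(g)\le36|T|$.
\end{lemma}

\begin{proof}
For $p\notin T$ all residues of $g_p$ and $g_{-p}$ vanish. So every flag with
non-zero residue starts with a line through $T$, and we may assume that $T$ is
non-empty and $g$ is not constant.

Let $\Gamma$ be the intersection of the sphere with the union of the supports of
the jumps of $g$. Its vertices are the points of $T\cap\Gamma$ and the \emph{hidden}
vertices, that is, the points $p\notin T$ with $m(p)\ge3$. At most one great circle
in $\Gamma$ carries no vertex. If there is one, we add two antipodal points of it to
$T$. Let $n$ be the new size of $T$, which is at most twice the old one. Now $\Gamma$
is a graph with geodesic edges, and the jump of $g$ is constant along each edge. A
hidden vertex has degree at least $6$, and all its corners are smaller than $\pi$.

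Call a face \emph{exceptional} if it has a corner of angle at least $\pi$. There
are at most $2n$ such faces. Every other face is convex. It is therefore either a
lune, or a polygon with at least three corners whose closure lies in an open
hemisphere. The sides of a lune are half-circles, so a face adjacent to a lune is
either a lune or exceptional.

At a vertex $v$, let $a(v)$ be the number of corners of exceptional faces, and let
$b(v)$ be the number of corners which do not belong to lunes. If $s(Q)$ denotes the
number of corners of a face $Q$, Euler's formula gives
\[
\sum_v(\deg v-6)+2\sum_Q(s(Q)-3)\le-12 .
\]
A lune contributes $-2$ to the second term, that is, $-1$ for each of its corners.
Dropping the convex polygons, we obtain
\begin{equation}\label{eq:euler}
\sum_v\bigl(b(v)+2a(v)-6\bigr)\le12n-12 .
\end{equation}

Let $v$ be hidden. If no lune has a corner at $v$, then $b(v)\ge6$. If some lune
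does and $b(v)\ge2$, then at least two of the other corners at $v$ are adjacent to
lunes, so $a(v)\ge2$. In both cases the term of $v$ in \eqref{eq:euler} is
non-negative. If $b(v)\le1$, the lunes with tips $\pm v$ cover more than half of the
sphere. This happens for at most two vertices, and each of them contributes at least
$-6$. Consequently
\[
\sum_{v\in T\cap\Gamma}b(v)\le18n .
\]

Finally, let $\R p\subset H$ be a flag with non-zero residue, where $p\in T$. The
points $\pm p$ cut the great circle of $H$ into two halves. On one of them
$\partial_Hg$ takes different values near the two ends. Hence $H$ contains an edge
which ends at $p$ or $-p$ and is not a half-circle. This end of the edge determines
the flag, and the corner following it clockwise does not belong to a lune. So
$\fl(g)\le18n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Put $f=[\cP]$ and apply \eqref{eq:iter} with $j=d-2$. Each function
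$g=f_{x_1,\dots,x_{d-2}}$ lives on a $3$-dimensional space and takes only the values
$0$ and $1$. It is a linear combination of convex cones generated by images of
points of $S$. Let $T$ consist of the directions of the non-zero images of $\pm S$.

A point $p\notin T$ lies on no one-dimensional face of these cones. So $g_p$ is a
constant plus a combination of half-planes, and we may assume that their boundary
lines are distinct. If there were exactly two of them, $g_p$ would take values $c$,
$c+a$, $c+b$, $c+a+b$ with $a,b\ne0$. At least three of these numbers are different,
which is impossible. By Lemma~\ref{lm:sphere}, $\fl(g)\le72N$. Thus
$\fl(f)\le36(2N)^{d-1}$, and Lemma~\ref{lm:pyr} finishes the proof.
\end{proof}

\section{Signed decompositions for $S$ of bounded degeneracy}\label{s4}

In this section $f=[\cP]\in L(S)$, and $S$ has degeneracy at most $t$. If
$t\ge d-2$, then $(d+5t)/2\ge d-1$ and Theorem~\ref{th:main}(ii) follows from (i).
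So we assume that
\[
d\ge t+3 .
\]
Call a hyperplane $H$ a \emph{facet} if $\varphi_H:=\partial_Hf$ is non-zero. A facet
is an $S$-flat with fewer than $2d$ points of $S$, so $\fl(\varphi_H)=O(1)$. It
remains to count the facets.

The support of $\varphi_H$ need not contain a $(d-1)$-simplex with vertices in $S$.
We first show that it always contains such a simplex of slightly smaller dimension.

\begin{lemma}\label{lm:outer}
For every facet $H$ there is an affinely independent set $A(H)\subset S\cap H$ with
at least $d-t$ elements such that $(\varphi_H)_y$ is one and the same non-zero
function for all $y$ in the relative interior of $\conv A(H)$. This function is
invariant under translations parallel to $\conv A(H)$.
\end{lemma}

\begin{proof}
We use the conical picture, in which $\dim H=d$. Put $X=S\cap H$. Call $A\subset X$
\emph{exposed} if it is linearly independent and some linear form on $H$ vanishes on
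$A$ and is positive on $X\setminus A$. The empty set is exposed.

Let $A$ be exposed, and let $y$ lie in the relative interior of $\cone A$. For a
basis $B\subset X$, the cone on $B$ contains $y$ exactly when $A\subset B$, and then
its localization at $y$ is $\cone B+\spn A$. Hence $\psi_A:=(\varphi_H)_y$ does not
depend on $y$. It belongs to $L(X/A)$, where $X/A$ is the family of images of
$X\setminus A$ in $H/\spn A$, counted with multiplicity.

Choose $A$ maximal among the exposed sets with $\psi_A\neq0$, and put $c=d-|A|$. We
must show that $c\le t$, so let $c\ge1$. The family $X/A$ has at most $c+t$ members
and generates a pointed $c$-dimensional cone $K$. The convex hull $K'\subset K$ of
the support of $\psi_A$ is also $c$-dimensional. Each of these two cones has at
least $c$ extreme rays. Mark one member of $X/A$ on each extreme ray of $K$.

By Lemma~\ref{lm:extreme}, every extreme ray of $K'$ contains a member of $X/A$. We
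claim that it contains an unmarked one. Otherwise it is an extreme ray of $K$
containing the image of exactly one $v\in X\setminus A$. Then $A\cup\{v\}$ is exposed
and $\psi_{A\cup\{v\}}=(\psi_A)_v\ne0$, contrary to maximality.

So $X/A$ has at least $c$ marked and at least $c$ unmarked members. Thus
$2c\le c+t$.
\end{proof}

We say that two different facets $H,H'$ \emph{cross} if there is a point of
$H\cap H'\subset\R^d$ near which both $\varphi_H$ and $\varphi_{H'}$ are non-zero
constants.

\begin{lemma}\label{lm:cross}
If $H$ and $H'$ cross, then $H\cap H'$ contains at least $d-1-t$ points of $S$.
Consequently $\nu\bigl(S\cap(H\cup H')\bigr)\le3t$.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $S\cap(H\cup H')$ spans $\R^d$ and
has at most $2(d+t)-(d-1-t)=d+1+3t$ points. The first claim is clear if the
$(d-2)$-flat $G=H\cap H'$ is an $S$-flat. Assume that it is not.

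Choose a hyperplane arrangement in $G$ which covers the intersections of $G$ with
all $S$-flats not containing $G$. Let $y$ lie in one of its open chambers. Every
proper $S$-flat through $y$ is then a hyperplane containing $G$. So near $y$ the
function $f$ is a constant plus a combination of half-spaces, one for each
hyperplane $H''\supset G$ with $\varphi_{H''}(y)\ne0$. Let $m(y)$ be the number of
these hyperplanes. It is constant on each chamber.

The sum $f(y+z)+f(y-z)$ is the same for all small generic $z$. If $m(y)\ge1$, then
$f$ takes both values $0$ and $1$ near $y$, so this sum equals $1$. During a
half-turn around $G$ the value of $f$ changes $m(y)$ times. Therefore $m(y)$ is zero
or odd.

Let $U$ be the union of the chambers with $m\ge2$. It is bounded, and it is
non-empty because $H$ and $H'$ cross. A \emph{wall} is a hyperplane $Z$ of $G$ which
separates a chamber in $U$ from an adjacent chamber not in $U$. Between these two
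chambers $m$ drops from at least $3$ to at most $1$. So there are two different
hyperplanes $H_1,H_2\supset G$ such that each $\varphi_{H_i}$ takes different values
on the two chambers.

The function $\varphi_{H_i}$ is locally constant away from the $(d-2)$-dimensional
$S$-flats in $H_i$. Hence one of these flats, say $R_i$, contains $Z$. We have
$R_1\ne R_2$, since $H_1\cap H_2=G$ is not an $S$-flat. As $\dim Z=d-3$, it follows
that $R_1\cap R_2=Z$ and that $R_1\cup R_2$ lies in a hyperplane. Thus
\[
|S\cap Z|\ge2(d-1)-(d+t)=d-2-t\ge1 .
\]
If $|S\cap G|\le d-2-t$, then all walls pass through a common point $o\in S\cap G$.
But a generic ray from $o$ which meets the bounded set $U$ must leave it through a
wall not containing $o$. So $|S\cap G|\ge d-1-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Lift $S$ to $\R^{d+3t}$ by adding $3t$ generic coordinates. Each new coordinate
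lowers every positive nullity by one, so all subsets of nullity at most $3t$ become
affinely independent. We claim that the lifts of the simplices $\conv A(H)$, together
with their faces, form a geometric simplicial complex.

Suppose not. Then there are different sets $\alpha\subset A=A(H)$ and
$\beta\subset A'=A(H')$ whose lifted simplices have a common relative interior point.
The lift of $\alpha\cup\beta$ is affinely dependent, so
\begin{equation}\label{eq:null}
\nu(\alpha\cup\beta)>3t .
\end{equation}
In particular $\alpha\cup\beta$ lies in no hyperplane of $\R^d$, and $H\ne H'$. In
$\R^d$ the simplices $\conv\alpha$ and $\conv\beta$ have a common relative interior
point $w$. Their direction spaces therefore sum to $\R^d$.

Take $a$ and $a'$ in the relative interiors of $\conv A$ and $\conv A'$. Choose
vectors $u$ parallel to $\conv\alpha$ and $u'$ parallel to $\conv\beta$ with
$a+u=a'+u'$. For small $\varepsilon>0$ the point $y=w+\varepsilon(a+u-w)$ lies in the
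relative interiors of both $\conv A$ and $\conv A'$.

By Lemma~\ref{lm:outer} there is a vector $z$ parallel to $H$ near which
$(\varphi_H)_y$ is a non-zero constant. This property is kept when we add to $z$ a
vector parallel to $\conv A$. There is a similar vector $z'$ for $H'$ and $A'$. The
direction spaces of $\conv A$ and $\conv A'$ sum to $\R^d$, so we can arrange that
$z=z'$. Then $H$ and $H'$ cross at $y+\delta z$ for small $\delta>0$. Now
Lemma~\ref{lm:cross} contradicts \eqref{eq:null}, and the claim is proved.

By Theorem~B there are $O(N^{\lceil(d+3t)/2\rceil})$ different sets $A(H)$. Each
facet $H$ is spanned by $A(H)$ and at most $t$ further points of $S$. Hence there are
$O(N^{\lceil(d+5t)/2\rceil})$ facets, and Lemma~\ref{lm:pyr} applies.
\end{proof}

\section{Proving results on piecewise constant densities}\label{s5}

Let $f$ be a polytopal function with geometric vertices in $S$. We use its natural
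stratification, which goes back to Nef \cite{Ne}. Let $\Lambda(x)$ be the space of
translations preserving $f_x$. For a flat $F$, the connected components of
$\{x: x+\Lambda(x)=F\}$ are called the \emph{cells carried by $F$}. The cells
partition $\R^d$. There are finitely many of them, since each is a union of
relatively open faces of a hyperplane arrangement defining $f$.

Near $x$ the function $f$ is a translate of $f_x$. So for $y$ close to $x$ we have
$\Lambda(y)\supset\Lambda(x)+\R(y-x)$, and near $x$ every cell is invariant under
small translations from $\Lambda(x)$. This has the following consequences.
\begin{enumerate}[(a)]
\item A cell carried by $F$ is open in $F$. Its relative boundary is a union of
cells carried by proper subflats of $F$.
\item A cell of dimension less than $d$ is bounded. By (a), the extreme points of its
closed convex hull are $0$-cells, that is, geometric vertices. So its flat $F$ is an
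$S$-flat, and the cell lies in $\conv(S\cap F)$.
\end{enumerate}
If $\partial_Hf\ne0$, then $H$ carries a cell. We write $\nu(F)$ for $\nu(S\cap F)$.

\begin{lemma}\label{lm:null1}
Only $O(N^{\lceil d/2\rceil})$ proper flats $F$ with $\nu(F)\le1$ carry a cell.
\end{lemma}

\begin{proof}
If $\nu(F)=0$, then by (a) and (b) a cell carried by $F$ is the open simplex on
$S\cap F$, and all open faces of this simplex are cells as well.

Let $Z\subset S$ be a circuit, that is, a minimal affinely dependent set. The open
simplices on the two parts of its Radon partition intersect, so they are not both
cells. Choose, once and for all, a part $Z_-$ whose open simplex is not a cell.

If $\nu(F)=1$, then $S\cap F$ contains a unique circuit $Z$. The subsets of $S\cap F$
which do not contain $Z_-$ form a triangulation $\cT_F$ of $\conv(S\cap F)$; see
\cite[Section~2.4]{DRS}. If $\nu(F)=0$, let $\cT_F$ consist of all subsets of
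$S\cap F$.

Let $\nu(F)\le1$, and let $G\subset F$ carry a cell. Then $\cT_G$ is a subcomplex of
$\cT_F$. This is clear if $\nu(G)=\nu(F)$. Otherwise $\nu(G)=0$ and all open faces of
$\conv(S\cap G)$ are cells, so $S\cap G$ does not contain $Z_-$.

Now let $C$ be a cell carried by such an $F$. By (a), (b) and the previous paragraph,
the relative boundary of $C$ misses the interiors of the maximal simplices of
$\cT_F$. Hence $C$ contains the interior of one of them. Call this closed simplex
$\sigma_F$. It spans $F$.

Suppose that $x\in\sigma_F\cap\sigma_{F'}$. By (a), the cell containing $x$ is
carried by a flat $G\subset F\cap F'$. The face of $\cT_G$ containing $x$ in its
relative interior belongs to both $\cT_F$ and $\cT_{F'}$, so it is a common face of
$\sigma_F$ and $\sigma_{F'}$. Thus the simplices $\sigma_F$ and their faces form a
geometric simplicial complex in $\R^d$, and Theorem~B applies.
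\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}(i)]
We may assume that $t\le d$, since $\fl(f)\le N^d$ in any case. Let a proper flat $F$
with $\nu(F)\ge2$ carry a cell $C$. Choose a point $o$ of a circuit in $S\cap F$. A
generic ray in $F$ from $o$ which meets $C$ leaves it through a cell carried by a
hyperplane $G$ of $F$ with $o\notin G$. The dependency supported on our circuit is
not a dependency of $S\cap G$, so $\nu(G)<\nu(F)$.

Start from a hyperplane $H$ with $\partial_Hf\ne0$. After at most $t-1$ such steps we
reach a flat counted in Lemma~\ref{lm:null1}, and $H$ is spanned by this flat and at
most $t-1$ points of $S$. So there are $O(N^{\lceil d/2\rceil+t-1})$ such
hyperplanes. Each contains at most $2d$ points of $S$ and contributes $O(1)$ flags.
It remains to apply Lemma~\ref{lm:pyr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}(ii)]
Let $g=f_{x_1,\dots,x_j}$ be as in \eqref{eq:iter}, and let $T$ be the set of
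directions of the non-zero images of $\pm S$. We define the cells of $g$ as we did
for $f$, and intersect them with the unit sphere. Every localization of $g$ is a
localization of $f$ at a suitable point. So by (b), the linear span of each cell of
$g$ which is not of full dimension is spanned by points of $T$. In particular, the
$0$-cells belong to $T$.

If $d\le3$, take $j=d-2$. Then Lemma~\ref{lm:sphere} applies with $m(p)\le1$, and
gives $\fl(f)=O(N^{d-1})=O(N^{\lceil d/2\rceil})$.

If $d\ge4$, take $j=d-4$. We have to prove that $\fl(g)=O(N^2)$. The cells now lie in
a $4$-sphere. The points of $T$ cut the $1$-cells into arcs shorter than $\pi$. Add a
maximal family of further such arcs with ends in $T$, whose interiors lie in
$2$-cells and are disjoint from $T$ and from each other. The arcs and the points of
$T$ cut the $2$-cells into \emph{pieces}. We claim that the pieces have $O(N^2)$
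corners in total.

Consider first a corner at $b\in T$ of angle less than $\pi$, with sides $ba$ and
$bc$. Project the spherical triangle $abc$ centrally to a plane. If it contained
points of $T$ other than $a,b,c$, one of them farthest from the line $ac$ could be
joined to $b$ by a new arc. So there are none. Then no boundary arc of the piece
enters the triangle, and by maximality $ac$ is one of our arcs. Thus the piece is the
open triangle $abc$. These triangles and their faces form a geodesic simplicial
complex in the $4$-sphere with $O(N^2)$ edges. Some subdivision of it is a proper
subcomplex of a piecewise linear $4$-sphere, so it embeds piecewise linearly in
$\R^4$. By Theorem~B there are $O(N^2)$ triangles.

Consider next a corner at $b$ of angle at least $\pi$. The points of $T$ on the great
$2$-sphere of the piece span it and come in antipodal pairs. So the direction from
$b$ to one of them points strictly into the corner. A direction at $b$ points into at
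most one corner, because the pieces are disjoint. Hence there are at most $|T|^2$
such corners. This proves the claim.

For an arc $e$ contained in a $1$-cell, let $g_e$ be the localization of $g$ along
$e$, viewed on the $3$-dimensional space $\R^5/\spn e$. Let $n(e)$ be the number of
rays in this space which come from $2$-cells adjacent to $e$. Each such ray gives a
side of a corner, so $\sum_en(e)=O(N^2)$. Lemma~\ref{lm:sphere} applies to $g_e$,
with these rays and their opposites as the marked set and with $m(p)\le1$. It gives
$\fl(g_e)\le72\,n(e)$.

Now use \eqref{eq:rays} twice. Functions invariant along a line contribute nothing.
So only the $0$-cells, and then the arcs of $1$-cells issuing from them, remain.
Therefore $\fl(g)\le2\sum_e\fl(g_e)=O(N^2)$, and $\fl(f)=O(N^{d-2})$ by
\eqref{eq:iter}. Lemma~\ref{lm:pyr} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
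By the formula for a simplex in \cite{GPSS}, every $f\in L(S)$ satisfies
\[
\int_{\R^d}\frac{f(x)\,dx}{(1-\langle x,u\rangle)^{d+1}}
=\frac{Q(u)}{\prod_{v\in S}(1-\langle v,u\rangle)}
\]
for small $u$, where $Q$ is a polynomial of degree at most $N-d-1$. If the moments of
$f$ of order at most $N-d-1$ vanish, then $Q=0$. Then all moments vanish, and $f=0$.
The powers $l^{N-d-1}$ of affine functions span the polynomials of degree at most
$N-d-1$. So on any subspace $E\subset L(S)$ of dimension at most $M$, the moments
attached to generic $l_1,\dots,l_M$ define an injective map.

The rest is the usual argument for sparse vectors. Let $M$ be twice the bound of
Theorem~\ref{th:geom}. The difference of two functions with geometric vertices in $S$
lies in the span of some $M$ $S$-simplices. There are finitely many such spans, so
one generic choice of the $l_j$ serves for all of them.

For the lower bound, note that all real combinations of the $\binom nk$ simplices in
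the proof of Proposition~\ref{pr:lower} have their geometric vertices in $S$. They
form a space of dimension $\binom nk$.
\end{proof}

\section{Remarks and open problems}\label{s6}

\begin{remark}
Theorem~\ref{th:main} does not extend to arbitrary polytopal functions with algebraic
vertices in $S$. These functions form the whole space $L(S)$, whose generic element
needs $\binom{N-1}{d}$ simplices when $S$ is strongly non-degenerate. So some
restriction is necessary, either on the values, as in Theorem~\ref{th:main}, or on
the vertices, as in Theorem~\ref{th:geom}.
\end{remark}

\begin{conjecture}\label{conj}
For arbitrary $S$, every generalized polytope with algebraic vertices in $S$ is an
integer combination of $O(N^{\lceil d/2\rceil})$ $S$-simplices.
\end{conjecture}

We have proved Conjecture~\ref{conj} for $d\le3$ and for strongly non-degenerate $S$.
When $S$ contains the geometric vertices, we have also proved it for $d\le5$ and for
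weakly non-degenerate $S$. The first open case is $d=4$, where the exponent lies
between $2$ and $3$. For geometric vertices it is $d=6$, where the exponent lies
between $3$ and $4$. A natural intermediate step is the following.

\begin{problem}
Show that for every fixed $t$ the exponents in Theorems~\ref{th:main}(ii)
and~\ref{th:geom}(i) can be replaced by $\lceil d/2\rceil$, with a constant depending
on $d$ and $t$.
\end{problem}

\end{document}
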